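\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Char}{Char}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\ip}[1]{{\langle #1\rangle}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\title{Optimal conditions for the Kotake-Narasimhan Theorem in ultradifferentiable classes}
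\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35B65; Secondary 26E10, 35A18, 35B45, 46E10}
\keywords{Kotake-Narasimhan Theorem; problem of iterates; weight matrices; ultradifferentiable wavefront set}

\begin{document}

\begin{abstract}
We determine the exact $L^2$-regularity of the ultradifferentiable vectors of elliptic systems when the coefficients and the vectors are measured by two arbitrary weight matrices. Only the pure powers of the operators have to be estimated. As a consequence, the Kotake-Narasimhan theorem holds in a Roumieu or Beurling class if and only if the class is closed under derivation and inverse closed. The method also removes the moderate growth condition from the microlocal elliptic regularity theorem.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Historical Background}
This paper is concerned with the following form of the problem of iterates.
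\begin{quote}
Suppose that we know how fast the derivatives of the coefficients of an elliptic operator $P$ grow, and how fast the iterates $P^ku$ grow. How fast can the derivatives of $u$ grow?
\end{quote}
For analytic operators of order $d$, Kotake and Narasimhan \cite{KN} and Komatsu \cite{Ko62} showed that local bounds $\|P^ku\|_{L^2}\le Ch^k(dk)!$ force $u$ to be analytic. The corresponding result for systems of vector fields is due to Nelson \cite{Ne}. One says that the Kotake-Narasimhan theorem holds in an ultradifferentiable class if the analogous statement is true when coefficients, iterates and derivatives are all measured in that class. This was established for Gevrey classes in \cite{BC}, for certain Denjoy-Carleman classes by Lions and Magenes \cite{LM}, and for Braun-Meise-Taylor classes with subadditive weights in \cite{BJ}. Lions and Magenes also raised the question of the optimal conditions on the weight sequence.

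The most general result known to us is due to F\"urd\"os \cite{Fu}. It covers elliptic systems in Roumieu and Beurling classes given by \emph{weakly regular} weight matrices. For a single sequence $(M_k)_k$, weak regularity means that $(M_k/k!)^{1/k}$ increases to infinity and that $M_{k+1}\le C^{k+1}M_k$. F\"urd\"os conjectured that stability under derivation and composition is always sufficient, and verified this for Denjoy-Carleman and Braun-Meise-Taylor classes.

For analytic coefficients more is known. The microlocal theorem of iterates of Bolley, Camus and Mattera \cite{BCM}, extended to weight matrices by F\"urd\"os and Schindl \cite{FS}, implies that it is enough to estimate the powers of each operator of the system separately; see also \cite{Da,HM} for vector fields. These results, too, concern classes which are closed under derivation.

Here we make no assumption on the weights beyond logarithmic convexity, and we obtain conditions which are both necessary and sufficient.

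\subsection{Statement of main results}
Throughout, $\Omega\subseteq\R^n$ is a fixed nonempty open set, functions are complex valued, $D_j=-i\partial_j$, $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. A \emph{weight sequence} is a logarithmically convex sequence $\bM=(M_k)_{k\ge0}$ of positive numbers with $M_0=1\le M_1$. We put $m_k=M_k/k!$.

For a nonnegative sequence $\mathbf c=(c_k)_k$ we write $\mathbf c\preceq\bM$, or $\mathbf c\in\Lambda^{\{\bM\}}$, if $c_k\le Ch^kM_k$ for some $C,h>0$. We write $\mathbf c\in\Lambda^{(\bM)}$ if for every $h>0$ there is such a $C$. Square brackets stand for braces (the Roumieu case) or parentheses (the Beurling case), with the same choice throughout a statement.

Let $\sP=\{P_1,\dots,P_\ell\}$ be a system of differential operators with smooth coefficients on $\Omega$, of orders $d_j\ge1$ and with principal symbols $p_j$. It is \emph{elliptic} if the $p_j$ have no common zero in $\Omega\times(\R^n\setminus\{0\})$. For a word $\tau\in\{1,\dots,\ell\}^\nu$, $\nu\in\N_0$, let $P^\tau=P_{\tau_1}\cdots P_{\tau_\nu}$ and $d_\tau=d_{\tau_1}+\dots+d_{\tau_\nu}$. The spaces
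\[
\E^{[\bM]}(\Omega),\qquad \HH^{[\bM]}(\Omega),\qquad \E^{[\bM]}(\Omega;\sP)
\]
consist of those $u\in C^\infty(\Omega)$ for which, respectively, the sequence
\begin{equation}\label{eq:classes}
\Bigl(\max_{|\alpha|=k}\sup_U|D^\alpha u|\Bigr)_k,\qquad
\Bigl(\max_{|\alpha|=k}\|D^\alpha u\|_{L^2(U)}\Bigr)_k,\qquad
\Bigl(\max_{d_\tau=k}\|P^\tau u\|_{L^2(U)}\Bigr)_k
\end{equation}
lies in $\Lambda^{[\bM]}$ for every open $U\Subset\Omega$. Here $\max\emptyset=0$. We say that \emph{the Kotake-Narasimhan theorem holds in} $\E^{[\bM]}(\Omega)$ if $\E^{[\bM]}(\Omega;\sP)=\E^{[\bM]}(\Omega)$ for all elliptic systems with coefficients in $\E^{[\bM]}(\Omega)$. Trivially
\[
\E^{[\bM]}(\Omega;\sP)\subseteq\bigcap_{j=1}^\ell\E^{[\bM]}(\Omega;P_j),
\]
and the space on the right involves only the pure powers $P_j^k$.

Two operations on weight sequences govern the problem. For $d\in\N$ let
\begin{align}
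M^{\ip d}_{dj+m}&=M_{dj}^{1-m/d}M_{dj+d}^{m/d},&& j\in\N_0,\ 0\le m\le d,\label{eq:interp}\\
M^\circ_k&=\max_{1\le j\le k}\Bigl(\frac kj\,M_j^{1/j}\Bigr)^k,&& k\in\N,\qquad M_0^\circ=1.\label{eq:circ}
\end{align}

\begin{Thm}\label{thm:sharp}
Let $\bA$ and $\bN$ be arbitrary weight sequences, and let $\sP$ be an elliptic system of operators of order $d$ with coefficients in $\E^{\{\bA\}}(\Omega)$. If $u\in\bigcap_j\E^{\{\bN\}}(\Omega;P_j)$, then for each $U\Subset\Omega$ there are $C,h>0$ with
\begin{equation}\label{eq:sharp}
\|D^\alpha u\|_{L^2(U)}\le Ch^k\max\bigl\{N^{\ip d}_k,\,A^\circ_{k-d}\bigr\},\qquad |\alpha|=k\ge d.
\end{equation}
This is optimal for every choice of $\bA,\bN,d,\Omega$: if $\HH^{\{\bM\}}(\Omega)$ contains $\E^{\{\bN\}}(\Omega;\sP)$ for all such $\sP$, then the maximum in \eqref{eq:sharp} is $\preceq\bM$.
\end{Thm}

For $\bA=\bN$ we obtain a complete answer to the question of Lions and Magenes in its interior form. Recall that $\sqrt[k]{m_k}$ is \emph{almost increasing} if $\sqrt[j]{m_j}\le C\sqrt[k]{m_k}$ for $1\le j\le k$.

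\begin{Thm}\label{thm:LM}
Let $\bM$ be a weight sequence.
\begin{enumerate}
\item The Kotake-Narasimhan theorem holds in $\E^{\{\bM\}}(\Omega)$ if and only if $\sqrt[k]{m_k}$ is almost increasing and
\begin{equation}\label{eq:dc}
\exists\,C>0\ \ \forall\,k\in\N_0:\quad M_{k+1}\le C^{k+1}M_k .
\end{equation}
\item It holds in $\E^{(\bM)}(\Omega)$ if and only if these two conditions hold and $\sqrt[k]{m_k}\to\infty$.
\end{enumerate}
Whenever it holds, we even have $\bigcap_j\E^{[\bM]}(\Omega;P_j)=\E^{[\bM]}(\Omega)$ for the systems in question.
\end{Thm}

Condition \eqref{eq:dc} is forced only by the passage from $L^2$-norms to supremum norms. If iterates and derivatives are both measured in $L^2$, the threshold is different.

\begin{Thm}\label{thm:L2}
Let $\bM$ be a weight sequence and $d\in\N$. The equality $\bigcap_j\E^{\{\bM\}}(\Omega;P_j)=\HH^{\{\bM\}}(\Omega)$ holds for all elliptic systems of operators of order $d$ with coefficients in $\E^{\{\bM\}}(\Omega)$ if and only if $\sqrt[k]{m_k}$ is almost increasing and
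\begin{equation}\label{eq:second}
\exists\,C>0:\quad M_{k-1}M_{k+1}\le C^kM_k^2\quad\text{for all $k\in\N$ not divisible by $d$.}
\end{equation}
In the Beurling case the same is true with the additional condition $\sqrt[k]{m_k}\to\infty$.
\end{Thm}

\begin{Ex}
Let $M_k=q^{k^r}$ with $q,r>1$. Then $\sqrt[k]{m_k}$ is almost increasing and tends to infinity. The Kotake-Narasimhan theorem holds in $\E^{[\bM]}(\Omega)$ exactly when $r\le2$. Its $L^2$-form holds for all $r$ if $d=1$, and exactly when $r\le3$ if $d\ge2$.
\end{Ex}

\begin{Rem}
When all products $P^\tau$ are estimated, the sufficiency of the conditions in Theorem \ref{thm:LM} is due to F\"urd\"os \cite[Theorem 1.3 and Section 5.3]{Fu}. We add their necessity and the reduction to pure powers. Theorems \ref{thm:sharp} and \ref{thm:L2} have no counterpart in \cite{Fu} or \cite{FS}. They apply to weights violating \eqref{eq:dc}, and Theorem \ref{thm:sharp} gives the exact loss of $L^2$-regularity when there is one. Conditions related to \eqref{eq:second} occur in the study of lacunary estimates for derivatives, see \cite{RS23}.
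\end{Rem}

The proofs in \cite{BC,Fu} use a priori estimates on nested domains. We work instead in a cone where a single operator is noncharacteristic. From H\"ormander's proof of \cite[Theorem 8.6.1]{Ho} and from \cite{BCM} we take the cutoff functions and the idea of dividing amplitudes by the principal symbol. However, we do not use the transpose of $P$. We integrate by parts one derivative at a time, and this gives the exact count of derivatives needed for \eqref{eq:sharp}.

Section \ref{sec:structures} introduces weight matrices and ends with the main results, Theorems \ref{thm:A} and \ref{thm:B}, which contain the three theorems above. Section \ref{sec:estimate} establishes the fundamental estimate, and Section \ref{sec:proof} completes the proofs. In Section \ref{sec:remarks} we prove microlocal elliptic regularity without moderate growth and return to the conjecture of \cite{Fu}.

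\section{Ultradifferentiable structures}\label{sec:structures}

\subsection{Weight sequences}
Let $\bM$ be a weight sequence and $\mu_k=M_k/M_{k-1}$. By logarithmic convexity the sequences $M_k$, $M_k^{1/k}$ and $\mu_k$ are increasing, and
\begin{equation}\label{eq:basic}
1\le M_j^{1/j}\le\mu_j,\qquad M_j\,\mu_j^{k-j}\le M_k,\qquad j\in\N,\ k\in\N_0.
\end{equation}
For $d\in\N_0$ put $M_k^{\circ,d}=M^\circ_{k-d}$ if $k\ge d$ and $M_k^{\circ,d}=1$ if $k<d$. Put also $M^+_k=M_{k+1}$. Since $k!\le k^k\le e^kk!$, the relation $\bM^\circ\preceq\bM$ says precisely that $\sqrt[k]{m_k}$ is almost increasing. Note that $M_k^\circ\ge\max\{M_k,k^k\}$.

\begin{Lem}\label{lem:seq}
Let $\bM$ be a weight sequence and $d\in\N$.
\begin{enumerate}
\item $\bM^{\ip d}$, $\bM^\circ$ and $\bM^{\circ,d}$ are weight sequences, and $M_k\le M_k^{\ip d}\le M_{k+d}$.
\item $\bM^{\ip d}\preceq\bM$ if and only if \eqref{eq:second} holds.
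\item $\bM^\circ\preceq\max\{\bM,\bM^{\circ,d}\}$.
\end{enumerate}
\end{Lem}

\begin{proof}
Given $k\in\N$, let $j$ realize the maximum in \eqref{eq:circ} and set $\theta=M_j^{1/j}/j$. Then $\theta\ge M_1\ge1$ and $M_k^\circ=(k\theta)^k$.

(1) Only the inequality $(M_k^\circ)^2\le M^\circ_{k-1}M^\circ_{k+1}$ needs an argument. If $j=k$, it follows from $M^\circ_k=M_k$ and $M^\circ_{k\pm1}\ge M_{k\pm1}$. If $j<k$, it follows from $M^\circ_{k\pm1}\ge((k\pm1)\theta)^{k\pm1}$ and the logarithmic convexity of $k^k$.

(2) If $d\nmid k$, then $M_{k-1}M_{k+1}\le M^{\ip d}_{k-1}M^{\ip d}_{k+1}=(M_k^{\ip d})^2$. This gives one direction. The other follows from
\[
\frac{M^{\ip d}_{di+m}}{M_{di+m}}\le\Bigl(\frac{\mu_{di+d}}{\mu_{di+1}}\Bigr)^m
=\prod_{di<k<di+d}\Bigl(\frac{M_{k-1}M_{k+1}}{M_k^2}\Bigr)^m,\qquad 0\le m<d.
\]

(3) Let $k\ge2d$. If $j>k/2$, then $M_k^\circ\le2^kM_k$. If $j\le k/2$, then logarithmic convexity between $1$ and $k$, together with $M_k\le(k\theta)^k$, gives
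\[
(j\theta)^j=M_j\le M_1M_k^{(j-1)/(k-1)}\le M_1(k\theta)^{j-1/2}.
\]
Hence $(k\theta)^{1/2}\le M_1(k/j)^j\le M_1e^k$. As $j\le k-d$, we also have $M^\circ_{k-d}\ge2^{-k}(k\theta)^{k-d}$. Therefore $M_k^\circ\le2^k(M_1e^k)^{2d}M^\circ_{k-d}$.
\end{proof}

\subsection{Weight matrices}
A \emph{weight matrix} $\fM$ is a nonempty set of weight sequences which is totally ordered by the pointwise order, cf.\ \cite{RS14}. We set
\[
\Lambda^{\{\fM\}}=\bigcup_{\bM\in\fM}\Lambda^{\{\bM\}},\qquad
\Lambda^{(\fM)}=\bigcap_{\bM\in\fM}\Lambda^{(\bM)}.
\]
Both sets are stable under sums, under multiplication by $(C^{k+1})_k$, under passage to smaller sequences and under changes of finitely many terms. In particular, membership makes sense for sequences defined only for large $k$.

Let $\bA\mapsto\bA^*$ be one of the order preserving operations $\bA^{\ip d}$, $\bA^{\circ,d}$, $\bA^+$; here $\bA^{\circ,0}=\bA^\circ$ is included. For weight matrices $\fA,\fM$ we write
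\begin{align*}
\fA^*\{\preceq\}\fM\quad&:\Longleftrightarrow\quad\forall\,\bA\in\fA\ \ \exists\,\bM\in\fM:\ \bA^*\preceq\bM,\\
\fA^*(\preceq)\fM\quad&:\Longleftrightarrow\quad\forall\,\bM\in\fM\ \ \exists\,\bA\in\fA:\ \bA^*\preceq\bM.
\end{align*}

\begin{Def}
A weight matrix $\fM$ is \emph{$[$admissible$]$} if
\[
(k!)_k\in\Lambda^{[\fM]},\qquad \fM^\circ[\preceq]\fM,\qquad \fM^+[\preceq]\fM.
\]
\end{Def}

The second and third conditions are those called $(\fM_{[\mathrm{rai}]})$ and $(\fM_{[\mathrm{dc}]})$ in \cite{RS16}. In the Roumieu case the first follows from the second. The third makes $\Lambda^{[\fM]}$ invariant under the shift $(c_k)_k\mapsto(c_{k+1})_k$. Every $[$weakly regular$]$ matrix in the sense of \cite{Fu} is $[$admissible$]$.

The next lemma reduces the construction of counterexamples to single sequences. It is a diagonal argument in the spirit of \cite[Lemma 6]{Ko79}.

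\begin{Lem}\label{lem:diag}
Assume that $(k!)_k\in\Lambda^{[\fM]}$, and that $\bB^*\in\Lambda^{[\fM]}$ for every weight sequence $\bB\in\Lambda^{[\fA]}$. Then $\fA^*[\preceq]\fM$.
\end{Lem}

\begin{proof}
In the Roumieu case take $\bB\in\fA$. In the Beurling case suppose that there is $\bM\in\fM$ with $\bA^*\not\preceq\bM$ for all $\bA\in\fA$. Then $A_k^{1/k}\to\infty$ for all $\bA\in\fA$, since otherwise $\bA^*\preceq(k!)_k\preceq\bM$.

The function $\bA\mapsto\sum_k2^{-k}\arctan A_k$ is strictly increasing on $\fA$. Hence there are $\bA^1\ge\bA^2\ge\dots$ in $\fA$ such that every $\bA\in\fA$ dominates some $\bA^\nu$. Choose $k_\nu$ with
\[
(\bA^\nu)^*_{k_\nu}\ge\nu^{2k_\nu+2}M_{k_\nu},
\]
and choose $l_\nu\ge1$ so large that the left side involves only the $A_j^\nu$ with $j\le l_\nu$. Let $B^\nu_j=\nu^{-j}A^\nu_j$ for $j\le l_\nu$, and continue this sequence so that $B_j^\nu/B^\nu_{j-1}$ is constant for $j\ge l_\nu$. Then $\bB^\nu$ is logarithmically convex, grows at most geometrically, and satisfies $B^\nu_j\le\nu^{-j}A_j^\nu$ for all $j$. Consequently $\bB=\sup_\nu\bB^\nu$ is a weight sequence.

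Given $\bA\in\fA$ and $h>0$, all but finitely many $\nu$ satisfy $\nu^{-j}A_j^\nu\le h^jA_j$ for all $j$. Thus $B_j\le\max\{C^j,h^jA_j\}\le C'h^jA_j$, and so $\bB\in\Lambda^{(\fA)}$. On the other hand, $B_j\ge\nu^{-j}A_j^\nu$ for $j\le l_\nu$. For each of our operations this implies
\[
B^*_{k_\nu}\ge\nu^{-k_\nu-1}(\bA^\nu)^*_{k_\nu}\ge\nu^{k_\nu+1}M_{k_\nu}.
\]
Hence $\bB^*\not\preceq\bM$, a contradiction.
\end{proof}

\subsection{Ultradifferentiable vectors associated to weight matrices}
The spaces $\E^{[\fM]}(\Omega)$, $\HH^{[\fM]}(\Omega)$ and $\E^{[\fM]}(\Omega;\sP)$ are defined by requiring the sequences \eqref{eq:classes} to lie in $\Lambda^{[\fM]}$. A system is \emph{of class} $[\fM]$ if its coefficients lie in $\E^{[\fM]}(\Omega)$. We always have $\E^{[\fM]}(\Omega)\subseteq\HH^{[\fM]}(\Omega)$. If $\fM^+[\preceq]\fM$, the two spaces coincide by the Sobolev inequality and shift invariance.

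Fix a system $\sP$ and an open set $W\Subset\Omega$. We measure the first $L\in\N$ derivatives of the coefficients by the single number
\begin{equation}\label{eq:theta}
\vartheta_L=L\,\max\Bigl\{1,\ \max_a\max_{1\le|\gamma|\le L}\frac1{|\gamma|}\sup_W|D^\gamma a|^{1/|\gamma|}\Bigr\},
\end{equation}
where $a$ runs through the coefficients of $\sP$.

\begin{Lem}\label{lem:theta}
Let $\sP$ be of class $[\fA]$ and $d\in\N_0$. If $(k!)_k\in\Lambda^{[\fM]}$ and $\fA^{\circ,d}[\preceq]\fM$, then $(\vartheta_{k-d}^{k-d})_{k>d}\in\Lambda^{[\fM]}$.
\end{Lem}

\begin{proof}
Suppose that $\sup_W|D^\gamma a|\le Ch^{|\gamma|}A_{|\gamma|}$ for all $a$ and $\gamma$. Since $C\le2^{|\gamma|}$ for all but finitely many $\gamma$, there is $C_1$ with
\[
\vartheta_L^L\le\max\{(C_1L)^L,\,(2h)^LA_L^\circ\},\qquad L\in\N.
\]
For $L=k-d$ the first entry defines an element of $\Lambda^{[\fM]}$, whatever $C_1$ is. In the Roumieu case so does the second. In the Beurling case, given $\bM\in\fM$, we first choose $\bA\in\fA$ with $\bA^{\circ,d}\preceq\bM$, and may then take $h$ as small as we please.
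\end{proof}

\begin{Lem}\label{lem:leibniz}
Let $\|\cdot\|$ be the norm of $L^2(W)$ or of $L^\infty(W)$. Let $t\ge2e\vartheta_L$ and put $|v|_r=\max_{|\beta|\le r}t^{-|\beta|}\|D^\beta v\|$. If $a$ is a coefficient of $\sP$ and $|\beta|\le r\le L$, then
\[
t^{-|\beta|}\|D^\beta(av)-aD^\beta v\|\le\frac{2e\vartheta_L}{t}\,|v|_r .
\]
In particular $|av|_r\le(1+\sup_W|a|)\,|v|_r$.
\end{Lem}

\begin{proof}
For $1\le i\le|\beta|$ we have $\sum_{\gamma\le\beta,\,|\gamma|=i}\binom\beta\gamma=\binom{|\beta|}i\le(eL/i)^i$. Moreover $|D^\gamma a|\le(i\vartheta_L/L)^i$ on $W$ if $|\gamma|=i$. By the Leibniz rule the left side is at most $|v|_r\sum_{i\ge1}(e\vartheta_L/t)^i$.
\end{proof}

Without some hypothesis on the weights, a function of a given class need not be a vector of that class. For example, if $M_k=1$ for all $k$, consider $(e^{ix}D)^ke^{ix}=k!\,e^{i(k+1)x}$.

\begin{Prop}\label{prop:easy}
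Let $\sP$ be of class $[\fM]$. If $(k!)_k\in\Lambda^{[\fM]}$ and $\fM^{\circ,d_j}[\preceq]\fM$ for all $j$, then $\HH^{[\fM]}(\Omega)\subseteq\E^{[\fM]}(\Omega;\sP)$.
\end{Prop}

\begin{proof}
Suppose that $\|D^\alpha u\|_{L^2(W)}\le N_{|\alpha|}$, where $N_k=C_0h^kM_k$ with $\bM\in\fM$. Let $\tau$ be a word of length at least $2$, and let $d$ be the order of the last factor of $P^\tau$. Put $k=d_\tau$, $L=k-d$ and $t=2e\vartheta_L$. By Lemma \ref{lem:leibniz} in $L^2(W)$,
\[
|P_jv|_r\le C\max_{|\alpha|\le d_j}|D^\alpha v|_r\le Ct^{d_j}|v|_{r+d_j},\qquad r\le L,
\]
where $C\ge1$ depends only on $\sP$ and $W$. We use the first inequality for the last factor and both inequalities for the other factors. This gives
\[
\|P^\tau u\|_{L^2(W)}\le C^k\max_{m\le d}\,\max_{i\le L}\,t^{L-i}N_{i+m}
\le C^k\max_{m\le d}\max\{t^LN_m,\,N_{L+m}\},
\]
the last step by logarithmic convexity in $i$. Now $N_{L+m}\le\max\{1,h^{-d}\}N_k$, and Lemma \ref{lem:theta} takes care of $t^L$. As $C$ does not depend on $h$ or $\bM$, the claim follows in both cases.
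\end{proof}

Our main results are the following two theorems.

\begin{Thm}\label{thm:A}
Let $\fA,\fN,\fM$ be arbitrary weight matrices and $\emptyset\ne I\subseteq\N$. The following are equivalent.
\begin{enumerate}
\item $(k!)_k\in\Lambda^{[\fM]}$, and for every $d\in I$ we have $\fN^{\ip d}[\preceq]\fM$ and $\fA^{\circ,d}[\preceq]\fM$.
\item $\bigcap_j\E^{[\fN]}(\Omega;P_j)\subseteq\HH^{[\fM]}(\Omega)$ for every elliptic system $\sP$ of class $[\fA]$ with all orders in $I$.
\item $\E^{[\fN]}(\Omega;\sP)\subseteq\HH^{[\fM]}(\Omega)$ for every such system.
\end{enumerate}
If these conditions hold and $\fA=\fN=\fM$, then the inclusions are equalities.
\end{Thm}

\begin{Thm}\label{thm:B}
For an arbitrary weight matrix $\fM$ the following are equivalent.
\begin{enumerate}
\item $\fM$ is $[$admissible$]$.
\item Every elliptic system $\sP$ of class $[\fM]$ satisfies
\[
\bigcap_j\E^{[\fM]}(\Omega;P_j)=\E^{[\fM]}(\Omega;\sP)=\E^{[\fM]}(\Omega).
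\]
\item $\E^{[\fM]}(\Omega;a\Delta)\subseteq\E^{[\fM]}(\Omega)$ for every $a\in\E^{[\fM]}(\Omega)$ without zeros, where $\Delta$ is the Laplacian.
\item $\E^{[\fM]}(\Omega)$ is closed under derivation and inverse closed. The latter means that it contains $1/a$ whenever it contains $a$ and $a$ has no zeros.
\end{enumerate}
\end{Thm}

\begin{Rem}
Theorem \ref{thm:sharp} is Theorem \ref{thm:A} for single sequences and $I=\{d\}$. Indeed, $\max\{\bN^{\ip d},\bA^{\circ,d}\}$ is a weight sequence by Lemma \ref{lem:seq}(1), and $(k!)_k\preceq\bA^{\circ,d}$. Theorem \ref{thm:L2} is the case $\fA=\fN=\fM=\{\bM\}$, combined with Lemma \ref{lem:seq}(2) and (3). Theorem \ref{thm:LM} is contained in Theorem \ref{thm:B}.
\end{Rem}

\section{The fundamental estimate}\label{sec:estimate}

No weight matrices occur in this section. Let $P=\sum_{|\beta|\le d}a_\beta D^\beta$, $d\ge1$, be one operator of a system $\sP$, and let $p$ be its principal symbol. Let $W\Subset\Omega$ be open, and let $\Gamma$ be a nonempty closed cone in $\R^n\setminus\{0\}$ such that
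\[
p\ne0\quad\text{on }\overline W\times\Gamma .
\]
Choose $\delta\in(0,1]$ and $c_0>0$ such that $|p|\ge c_0$ on $\overline W\times Z$, where $Z\subseteq\mathbb C^n$ is the open $\delta$-neighborhood of $\Gamma\cap S^{n-1}$.

An \emph{amplitude} is a smooth function $w(x,\zeta)$ on $W\times Z$ which is holomorphic in $\zeta$, vanishes for $x$ outside a compact subset of $W$, and for which every $D_x^\beta w$ is bounded. Derivatives of amplitudes are always taken in $x$. Let
\begin{equation}\label{eq:t}
L\in\N,\qquad t\ge\kappa\vartheta_L,\qquad
|w|_r=\max_{|\beta|\le r}t^{-|\beta|}\sup_{W\times Z}|D^\beta w|,
\end{equation}
where $\vartheta_L$ is given by \eqref{eq:theta} and $\kappa\ge2e$ is fixed in the next lemma. Note that $t\ge L\ge1$. In this section $C$ denotes constants which depend only on $P$, $W$, $\Gamma$ and $Z$. In particular, \emph{they do not depend on $L$, $t$, or the indices $r,s$ below.}

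\begin{Lem}\label{lem:amp}
If $\kappa$ is large enough, depending only on $P,W,Z$, then for all amplitudes $w$ and $0\le r\le L$
\[
|\zeta_lw|_r\le2|w|_r,\qquad |a_\beta w|_r\le C|w|_r,\qquad |w/p|_r\le C|w|_r .
\]
Moreover $|D_lw|_{r-1}\le t|w|_r$ if $r\ge1$.
\end{Lem}

\begin{proof}
The first and last estimates are obvious, and the second is Lemma \ref{lem:leibniz}. For $v=w/p$ we have $pD^\gamma v=D^\gamma w-(D^\gamma(pv)-pD^\gamma v)$. Put $C_1=\sup_Z\sum_{|\beta|=d}|\zeta^\beta|$. Lemma \ref{lem:leibniz} gives
\[
c_0|v|_r\le|w|_r+2eC_1\kappa^{-1}|v|_r,
\]
so it suffices to take $\kappa\ge4eC_1/c_0$.
\end{proof}

Write $\xi'=\xi/|\xi|$. For $f\in\D'(\Omega)$ and an amplitude $w$ put
\[
T_wf(\xi)=\bigl\langle f,\,e^{-ix\cdot\xi}w(x,\xi')\bigr\rangle,\qquad\xi\in\Gamma.
\]
Integration by parts gives
\begin{equation}\label{eq:ibp}
\xi_l\,T_wf=T_wD_lf+T_{D_lw}f .
\end{equation}
Fix $q\in\{2,\infty\}$. The case $q=\infty$ is needed only in Section \ref{sec:remarks}.

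\begin{Lem}\label{lem:bounded}
For smooth $f$ we have $\|T_wf\|_{L^q(\Gamma)}\le C|w|_0\|f\|_{L^2(W)}$.
\end{Lem}

\begin{proof}
This is clear for $q=\infty$. Let $F(\xi,\zeta)$ be the Fourier transform of $w(\cdot,\zeta)f$. It is holomorphic in $\zeta$, and $Z$ contains the ball of radius $\delta$ around $\xi'$. By the mean value inequality,
\[
|T_wf(\xi)|^2=|F(\xi,\xi')|^2\le C\int_Z|F(\xi,\zeta)|^2\,dV(\zeta).
\]
Integrate in $\xi$ and apply Plancherel's theorem for each $\zeta$.
\end{proof}

For $m,r\in\N_0$ and $s\in\mathbb Z$ we define
\[
\Phi_m(f;r,s)=\sup\Bigl\{\bigl\|(t+|\xi|)^s\,T_wD^\alpha f\bigr\|_{L^q(\Gamma)}:\ |\alpha|\le m,\ |w|_r\le1\Bigr\}\in[0,\infty].
\]
This quantity increases with $m$ and decreases with $r$. The next proposition lowers $s$ by one at the cost of at most one derivative of the amplitude.

\begin{Prop}\label{prop:steps}
Let $f\in\D'(\Omega)$, $1\le r\le L$ and $s\in\mathbb Z$. Then
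\begin{align}
\Phi_m(f;r,s)&\le C\bigl(\Phi_{m+1}(f;r,s-1)+t\,\Phi_m(f;r-1,s-1)\bigr),\qquad 0\le m<d,\label{eq:R1}\\
\Phi_d(f;r,s)&\le C\bigl(\Phi_0(Pf;r,s)+t\,\Phi_d(f;r-1,s-1)\bigr).\label{eq:R2}
\end{align}
\end{Prop}

\begin{proof}
Let $|w|_r\le1$ and $g=D^\alpha f$. We split
\begin{equation}\label{eq:split}
(t+|\xi|)^sT_wg=t\,(t+|\xi|)^{s-1}T_wg+(t+|\xi|)^{s-1}|\xi|\,T_wg .
\end{equation}
In both inequalities the first summand is controlled by the last term on the right. By \eqref{eq:ibp},
\[
|\xi|\,T_wg=\sum_l\xi_lT_{\zeta_lw}g=\sum_l\bigl(T_{\zeta_lw}D_lg+T_{\zeta_lD_lw}g\bigr).
\]
Together with Lemma \ref{lem:amp} this proves \eqref{eq:R1}. Since $t\ge1$, it follows in particular that
\begin{equation}\label{eq:lower}
\Phi_{d-1}(f;r,s)\le Ct\,\Phi_d(f;r-1,s-1).
\end{equation}

Now let $|\alpha|=d$. For any amplitude $v$ and any distribution $\varphi$, \eqref{eq:ibp} gives
\begin{equation}\label{eq:exchange}
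\xi_lT_vD_j\varphi-\xi_jT_vD_l\varphi=T_{D_lv}D_j\varphi-T_{D_jv}D_l\varphi,
\end{equation}
because the second derivatives of $\varphi$ cancel. Let $|\beta|=d$. Write $D^\alpha=D_{j_1}\cdots D_{j_d}$ and $D^\beta=D_{l_1}\cdots D_{l_d}$, and put
\[
G_i=\xi'_{j_1}\cdots\xi'_{j_i}\,\xi'_{l_{i+1}}\cdots\xi'_{l_d}\;T_vD_{l_1}\cdots D_{l_i}D_{j_{i+1}}\cdots D_{j_d}f,\qquad 0\le i\le d.
\]
We apply \eqref{eq:exchange} to each difference $|\xi|(G_{i-1}-G_i)$, with $\varphi$ a derivative of $f$ of order $d-1$. Summing over $i$ we obtain
\begin{equation}\label{eq:tele}
|\xi|\,\bigl|\xi'^\beta T_vD^\alpha f-\xi'^\alpha T_vD^\beta f\bigr|\le2d\sum_{l}\sum_{|\gamma|=d}|T_{D_lv}D^\gamma f| .
\end{equation}

Set $v_\beta=a_\beta w/p$ for $|\beta|\le d$. Then $w=\sum_{|\beta|=d}\zeta^\beta v_\beta$ and $T_{w/p}Pf=\sum_{|\beta|\le d}T_{v_\beta}D^\beta f$. Hence
\[
T_wD^\alpha f=\xi'^\alpha T_{w/p}Pf-\xi'^\alpha\sum_{|\beta|<d}T_{v_\beta}D^\beta f
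+\sum_{|\beta|=d}\bigl(\xi'^\beta T_{v_\beta}D^\alpha f-\xi'^\alpha T_{v_\beta}D^\beta f\bigr).
\]
Insert this into the second summand of \eqref{eq:split}. By Lemma \ref{lem:amp} we have $|w/p|_r\le C$, $|v_\beta|_r\le C$ and $|D_lv_\beta|_{r-1}\le Ct$. So, using \eqref{eq:tele} for the last one, the three terms contribute at most
\[
C\Phi_0(Pf;r,s),\qquad C\Phi_{d-1}(f;r,s),\qquad Ct\,\Phi_d(f;r-1,s-1).
\]
In view of \eqref{eq:lower} this proves \eqref{eq:R2}.
\end{proof}

We deduce a microlocal interpolation inequality. In the rest of this section $\|\cdot\|$ is the norm of $L^2(W)$.

\begin{Lem}\label{lem:end}
Let $L\ge2d$, $f\in C^\infty(\Omega)$ and $0\le m\le d$. Then
\[
\Phi_m(f;2d,0)\le C\bigl(t^m\|f\|+\|f\|^{1-m/d}\|Pf\|^{m/d}\bigr).
\]
\end{Lem}

\begin{proof}
We may assume that $\|f\|>0$. For $0\le i\le d$ let
\[
Y_i=\max_{0\le m\le d}t^{i-m}\Phi_m(f;2d-i,-i).
\]
Lemma \ref{lem:bounded} gives $\Phi_0(Pf;2d-i,-i)\le Ct^{-i}\|Pf\|$. Hence Proposition \ref{prop:steps} yields $Y_i\le C(Y_{i+1}+t^{-d}\|Pf\|)$ for $i<d$.

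To estimate $Y_d$, note that by \eqref{eq:ibp}
\[
T_wD^\alpha f=\sum_{\gamma\le\alpha}(-1)^{|\gamma|}\binom\alpha\gamma\xi^{\alpha-\gamma}\,T_{D^\gamma w}f .
\]
If $|\alpha|\le m\le d$ and $|w|_d\le1$, then $(t+|\xi|)^{-d}|\xi^{\alpha-\gamma}|\le t^{m-|\gamma|-d}$ and $|D^\gamma w|_0\le t^{|\gamma|}$. Thus $Y_d\le C\|f\|$ by Lemma \ref{lem:bounded}. The resulting bound for $Y_0$ reads
\[
\Phi_m(f;2d,0)\le C\bigl(t^m\|f\|+t^{m-d}\|Pf\|\bigr).
\]
This holds for every $t\ge\kappa\vartheta_L$. The left side increases with $t$, since $s=0$ and the set $\{|w|_{2d}\le1\}$ grows with $t$. On the right side we may therefore replace $t$ by $\max\{t,(\|Pf\|/\|f\|)^{1/d}\}$, and the claim follows.
\end{proof}

In the next statement, \eqref{eq:interp} is applied to a sequence which need not be normalized.

\begin{Prop}\label{prop:main}
Let $u\in C^\infty(\Omega)$, and let $(N_k)_k$ be a positive logarithmically convex sequence with $\|P^ju\|\le N_{dj}$ for all $j\in\N_0$. Let $0\le d_0\le d$. Then, for $L$ and $t$ as in \eqref{eq:t},
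\[
\Phi_{d_0}(u;L,L)\le C^{L}\Bigl(N^{\ip d}_{L+d_0}+\bigl(\|u\|_{H^{3d}(W)}+N^{\ip d}_{d_0}\bigr)\,t^L\Bigr).
\]
\end{Prop}

\begin{proof}
For $\nu\in\N_0$ put
\[
\phi_\nu(r,s)=\max\bigl\{\Phi_m(P^ju;r,s):\ j\in\N_0,\ 0\le m\le d,\ dj+m=\nu\bigr\}.
\]
We claim that
\begin{equation}\label{eq:pascal}
\phi_\nu(r,s)\le C\bigl(\phi_{\nu+1}(r,s-1)+t\,\phi_\nu(r-1,s-1)\bigr),\qquad 1\le r\le L.
\end{equation}
For a term with $m<d$ this is \eqref{eq:R1}. For a term with $m=d$ we apply \eqref{eq:R2}, and then apply \eqref{eq:R1} to $\Phi_0(P^{j+1}u;r,s)$.

Starting from $\phi_{d_0}(L,L)$ we use \eqref{eq:pascal} $L$ times. This is allowed, because $L\ge r\ge s\ge1$ before each step. We arrive at
\[
\Phi_{d_0}(u;L,L)\le(2C)^L\max_{0\le i\le L}t^{L-i}\phi_{d_0+i}(i,0).
\]
If $i<2d$, then $d_0+i<3d$, and Lemma \ref{lem:bounded} gives $\phi_{d_0+i}(i,0)\le C\|u\|_{H^{3d}(W)}$.

Now let $i\ge2d$. Put $k=L+d_0$ and $\nu=d_0+i$, and let $\nu=dj+m$ with $0\le m\le d$. Then $d_0\le dj\le\nu\le k$, and Lemma \ref{lem:end} gives
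\[
t^{L-i}\Phi_m(P^ju;i,0)\le C\bigl(t^{k-dj}N^{\ip d}_{dj}+t^{k-\nu}N_\nu^{\ip d}\bigr).
\]
The sequence $l\mapsto t^{k-l}N_l^{\ip d}$ is logarithmically convex, so its maximum over $d_0\le l\le k$ is attained at an endpoint. The right side is therefore at most $C(t^LN^{\ip d}_{d_0}+N_k^{\ip d})$.
\end{proof}

We shall apply these estimates to the usual cutoff functions. For an open set $V\Subset W$ there is a bounded sequence $(\chi_L)_L$ in $\D(W)$ such that $\chi_L=1$ on $V$ and $|D^\beta\chi_L|\le(C_0L)^{|\beta|}$ for $|\beta|\le L$, with $C_0\ge1$ independent of $L$. This follows from \cite[Theorem 1.4.2]{Ho} after convolution with a fixed mollifier. Since $t\ge L$, the $\chi_L$ are amplitudes with
\begin{equation}\label{eq:cutoff}
|\chi_L|_L\le C_0^L .
\end{equation}

\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:proof}

\subsection{Sufficiency in Theorem \ref{thm:A}}\label{sub:suff}
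The implication (2)$\Rightarrow$(3) is trivial, and the last assertion of the theorem follows from Proposition \ref{prop:easy}. We prove (1)$\Rightarrow$(2).

Let $u\in\bigcap_j\E^{[\fN]}(\Omega;P_j)$ and $x_0\in\Omega$. By ellipticity, for small $\varepsilon>0$ the cones
\[
\Gamma_j=\{\xi\ne0:|p_j(x_0,\xi)|\ge\varepsilon|\xi|^{d_j}\}
\]
cover $\R^n\setminus\{0\}$. We ignore those which are empty. Choose balls $V\Subset W\Subset\Omega$ around $x_0$ such that $p_j\ne0$ on $\overline W\times\Gamma_j$ for all $j$.

Let $d_0=\min_jd_j$, $|\alpha|=k>d_0$ and $L=k-d_0$. Write $\alpha=\beta+\gamma$ with $|\beta|=L$ and $|\gamma|=d_0$. By Plancherel's theorem,
\[
\|D^\alpha u\|_{L^2(V)}\le\|D^\beta(\chi_LD^\gamma u)\|_{L^2(\R^n)}
\le\sum_j\bigl\||\xi|^L\,T_{\chi_L}D^\gamma u\bigr\|_{L^2(\Gamma_j)} .
\]
Suppose that $\bN\in\fN$ and $C_1,h>0$ satisfy
\begin{equation}\label{eq:hyp}
\|P_j^iu\|_{L^2(W)}\le C_1h^{d_ji}N_{d_ji},\qquad i\in\N_0,\ 1\le j\le\ell.
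\end{equation}
We apply Proposition \ref{prop:main} to each pair $P_j,\Gamma_j$, with $q=2$, $t=\kappa\vartheta_L$ and the sequence $(C_1h^kN_k)_k$. Together with \eqref{eq:cutoff} this gives
\begin{equation}\label{eq:local}
\|D^\alpha u\|_{L^2(V)}\le C_2\,C^k\Bigl(h^k\max_jN_k^{\ip{d_j}}+\vartheta_{k-d_0}^{k-d_0}\Bigr).
\end{equation}
Here $C_2$ does not depend on $\alpha$, and $C$ depends only on $\sP,V,W$ and the cones. Since $d_0\in I$, the second term defines an element of $\Lambda^{[\fM]}$ by Lemma \ref{lem:theta}.

\emph{The Roumieu case.} Estimate \eqref{eq:hyp} holds for some $\bN$, $h$ and $C_1$. By (1) there is $\bM\in\fM$ with $\bN^{\ip{d_j}}\preceq\bM$ for all $j$. Hence the right side of \eqref{eq:local} lies in $\Lambda^{\{\fM\}}$.

\emph{The Beurling case.} Given $\bM\in\fM$, condition (1) provides $\bN\in\fN$ with $\bN^{\ip{d_j}}\preceq\bM$ for all $j$. For this $\bN$, estimate \eqref{eq:hyp} holds with arbitrarily small $h$, and $C$ does not depend on $h$. Hence $(\max_{|\alpha|=k}\|D^\alpha u\|_{L^2(V)})_k\in\Lambda^{(\bM)}$.

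Every $U\Subset\Omega$ is covered by finitely many such balls $V$. Thus $u\in\HH^{[\fM]}(\Omega)$ in both cases.

\subsection{Necessity in Theorem \ref{thm:A}}\label{sub:nec}
All statements are invariant under translations and dilations, so we may assume that $[0,2\pi]^n\subseteq\Omega$. Functions of one variable $y$ are regarded as functions of $x_1$. In the rest of this section $\|\cdot\|$ is the norm of $L^2([0,2\pi],dy/2\pi)$.

Given a weight sequence $\bB$, put $b_j=B_j/B_{j-1}$, $\lambda_j=\lceil b_j\rceil\in[b_j,2b_j]$ and $c_j=2^{-j}B_jb_j^{-j}$. Define
\[
f_\bB(y)=\sum_{j\ge1}c_je^{i\lambda_jy},\qquad
a_\bB=1-\tfrac12f_\bB,\qquad
g_\bB(y)=\sum_{j\ge1}c_j\lambda_j^{-1/2}\sum_{\lambda_j\le l<2\lambda_j}e^{ily}.
\]
The function $f_\bB$ is the classical characteristic function of a Denjoy-Carleman class. Testing inverse closedness on such functions goes back to Rudin \cite{Ru}; see also \cite{Si,RS14}.

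\begin{Lem}\label{lem:test}
These functions are smooth and $|a_\bB|\ge1/2$. For $k\in\N_0$,
\[
\sup|D^kf_\bB|\le2^kB_k,\qquad \|D^kg_\bB\|\le4^kB_k .
\]
For $k\in\N$,
\[
\|D^kf_\bB\|\ge2^{-k}B_k,\qquad
\|D^k(1/a_\bB)\|\ge8^{-k}B_k^\circ,\qquad
D^kg_\bB(0)\ge2^{-k-1}\sqrt{B_kB_{k+1}} .
\]
\end{Lem}

\begin{proof}
By \eqref{eq:basic} we have $c_jb_j^k\le2^{-j}B_k$. This gives the upper bounds, with Parseval's identity for the inner sums in $g_\bB$. Smoothness and $|a_\bB|\ge1/2$ follow.

The functions $f_\bB$, $g_\bB$ and $1/a_\bB=\sum_r(f_\bB/2)^r$ have nonnegative Fourier coefficients, so lower bounds can be read off from single terms. The term $j=k$ gives the bound for $f_\bB$. The term $j=k+1$ gives
\[
D^kg_\bB(0)\ge c_{k+1}b_{k+1}^{k+1/2}=2^{-k-1}\sqrt{B_kB_{k+1}}.
\]
Finally, let $1\le j\le k$ and $r=\lfloor k/j\rfloor\ge k/(2j)$. The coefficient of $1/a_\bB$ at the frequency $r\lambda_j$ is at least $(c_j/2)^r$. Using $jr\le k$ and $b_j\ge B_j^{1/j}$ we get
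\[
\|D^k(1/a_\bB)\|\ge r^k\,2^{-(j+1)r}B_j^r\,b_j^{k-jr}\ge\Bigl(\frac k{2j}\Bigr)^k4^{-k}B_j^{k/j}.\qedhere
\]
\end{proof}

Assume (3) and fix $d\in I$. For $a\in C^\infty(\R)$ without zeros the system
\[
\sP_a=\{a(x_1)D_1^d,\ D_2^d,\dots,D_n^d\}
\]
is elliptic. If $u=u(x_1)$ solves $D^du=1/a$, then every word of length at least $2$ annihilates $u$. Hence $u\in\E^{[\fN]}(\Omega;\sP_a)$. If $a$ is of class $[\fA]$, then (3) yields
\begin{equation}\label{eq:recip}
\bigl(\|D^{k-d}(1/a)\|\bigr)_{k\ge d}\in\Lambda^{[\fM]}.
\end{equation}
For $a(y)=y-i$ we have $\|D^k(1/a)\|\ge7^{-k-1}k!$, and so $(k!)_k\in\Lambda^{[\fM]}$. For $a=a_\bB$, where $\bB\in\Lambda^{[\fA]}$ is a weight sequence, we get $\bB^{\circ,d}\in\Lambda^{[\fM]}$. Thus $\fA^{\circ,d}[\preceq]\fM$ by Lemma \ref{lem:diag}.

Next let $\bB\in\Lambda^{[\fN]}$ be a weight sequence and $f=f_{\bB^{\ip d}}$. Then $\sup|D^{dk}f|\le2^{dk}B_{dk}$, so $f\in\E^{[\fN]}(\Omega;\sP_a)$ with $a=1$. By (3) and Lemma \ref{lem:test} we get $\bB^{\ip d}\in\Lambda^{[\fM]}$. Lemma \ref{lem:diag} gives $\fN^{\ip d}[\preceq]\fM$. This completes the proof of Theorem \ref{thm:A}. \qed

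\subsection{Proof of Theorem \ref{thm:B}}
(1)$\Rightarrow$(2). We have $M_k^{\circ,d}\le M_k^\circ$ and $M_k^{\ip d}\le M_{k+d}$. Iterating $\fM^+[\preceq]\fM$, we see that condition (1) of Theorem \ref{thm:A} holds with $\fA=\fN=\fM$ and $I=\N$. Moreover $\HH^{[\fM]}(\Omega)=\E^{[\fM]}(\Omega)$. This gives (2), which trivially implies (3).

(3)$\Rightarrow$(1). Let $\bB\in\Lambda^{[\fM]}$ be a weight sequence. If $u=u(x_1)$ solves $u''=1/a(x_1)$, then $(a\Delta)^2u=0$. So \eqref{eq:recip} holds with $d=2$ for $a=y-i$ and for $a=a_\bB$. As before we get $(k!)_k\in\Lambda^{[\fM]}$ and $\bB^{\circ,2}\in\Lambda^{[\fM]}$. By Lemma \ref{lem:seq}(3) it follows that $\bB^\circ\in\Lambda^{[\fM]}$.

By Lemma \ref{lem:test} we have $g_\bB\in\E^{[\fM]}(\Omega;\Delta)$, and hence $g_\bB\in\E^{[\fM]}(\Omega)$. Evaluating its derivatives at $0$, we find that $\Lambda^{[\fM]}$ contains
\[
\widetilde\bB=\bigl(\sqrt{B_kB_{k+1}/B_1}\,\bigr)_k .
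\]
This is again a weight sequence, so the same argument applies to it. Thus $\Lambda^{[\fM]}$ contains the sequence $(B_kB_{k+1}^2B_{k+2})^{1/4}\ge B_{k+1}$, and so $\bB^+\in\Lambda^{[\fM]}$. Now (1) follows from Lemma \ref{lem:diag}.

(1)$\Rightarrow$(4). Closedness under derivation follows from shift invariance. If $a\in\E^{[\fM]}(\Omega)$ has no zeros, then the operators $v\mapsto D_j(av)$, $1\le j\le n$, form an elliptic system of class $[\fM]$ which annihilates $1/a$. By (2) we get $1/a\in\E^{[\fM]}(\Omega)$.

(4)$\Rightarrow$(1). The class contains $1/(x_1-i)$, so $(k!)_k\in\Lambda^{[\fM]}$. For every weight sequence $\bB\in\Lambda^{[\fM]}$ it also contains $1/a_\bB$ and $D_1f_\bB$. By Lemma \ref{lem:test} we get $\bB^\circ,\bB^+\in\Lambda^{[\fM]}$, and Lemma \ref{lem:diag} gives (1). \qed

\section{Remarks}\label{sec:remarks}

\subsection{Microlocal elliptic regularity without moderate growth}
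We recall the wavefront set $\WF_{[\fM]}u$ of $u\in\D'(\Omega)$ from \cite{Ho,FNRS}. A point $(x_0,\xi_0)$ with $\xi_0\ne0$ lies outside this set if there are a neighborhood $V$ of $x_0$, an open cone $\Gamma'\ni\xi_0$ and a bounded sequence $u_k\in\E'(\Omega)$, equal to $u$ on $V$, such that
\[
\Bigl(\sup_{\xi\in\Gamma'}|\xi|^k|\widehat u_k(\xi)|\Bigr)_{k\ge1}\in\Lambda^{[\fM]} .
\]
As usual, $\Char P$ is the zero set of the principal symbol in $\Omega\times(\R^n\setminus\{0\})$.

For operators with ultradifferentiable coefficients, statement (2) below was proved in \cite[Section 7]{FNRS} under a moderate growth condition, which for a single sequence reads $M_{j+k}\le C^{j+k}M_jM_k$. For general Beurling matrices, the coefficients there also had to be strictly more regular than the wavefront set. It is pointed out in \cite[Section 5.1]{Fu} that this leaves out $M_k=q^{k^2}$. Both restrictions can be dropped. Statement (1) is known for analytic coefficients \cite{BCM,FS}.

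\begin{Thm}\label{thm:micro}
Let $\fM$ be $[$admissible$]$, and let $P$ be a differential operator of class $[\fM]$ and of order $d\ge1$.
\begin{enumerate}
\item If $u\in\E^{[\fM]}(\Omega;P)$, then $\WF_{[\fM]}u\subseteq\Char P$.
\item For every $u\in\D'(\Omega)$ we have $\WF_{[\fM]}u\subseteq\WF_{[\fM]}Pu\cup\Char P$.
\end{enumerate}
\end{Thm}

\begin{proof}
Let $(x_0,\xi_0)\notin\Char P$. Choose balls $V\Subset W\Subset\Omega$ around $x_0$ and a closed conic neighborhood $\Gamma$ of $\xi_0$ with $p\ne0$ on $\overline W\times\Gamma$. We use Section \ref{sec:estimate} with $q=\infty$. The sequence $(\chi_Lu)_L$ is bounded in $\E'(\Omega)$.

(1) Suppose that $\|P^ju\|_{L^2(W)}\le C_1h^{dj}N_{dj}$ with $\bN\in\fM$. Proposition \ref{prop:main} with $d_0=0$ and \eqref{eq:cutoff} give
\[
\sup_\Gamma|\xi|^k|\widehat{\chi_ku}(\xi)|\le C_2C^k\bigl(h^kN_k^{\ip d}+\vartheta_k^k\bigr),
\]
with $C$ independent of $h$ and $\bN$. We conclude as after \eqref{eq:local}.

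(2) Assume in addition that $(x_0,\xi_0)\notin\WF_{[\fM]}Pu$. Let $f_k$ and $\Gamma'$ be the corresponding sequence and cone, and put $F_k=\sup_{\Gamma'}|\xi|^k|\widehat f_k|$. After shrinking $W$ and $\Gamma$ we have $f_k=Pu$ on $W$, and there is $\varepsilon\in(0,\frac12]$ such that $\xi-\eta\in\Gamma'$ whenever $\xi\in\Gamma$ and $|\eta|<\varepsilon|\xi|$. From now on, constants may depend on $u$ and on the sequence $(f_k)$, but not on $k\in\N$.

Choose $\sigma\in\N$ such that $|\widehat f_k(\xi)|\le C(1+|\xi|)^\sigma$ on $\R^n$, and such that the $D^\alpha u$ with $|\alpha|\le d$ have order at most $\sigma$ near $\overline W$. Put
\[
c=2\sigma+n+1,\qquad L=k+c,\qquad t=\max\{\kappa\vartheta_L,\,F_k^{1/k}\}.
\]
Treating $|\xi|\le t$ and $|\xi|\ge t$ separately, we see that
\begin{equation}\label{eq:fk}
|\widehat f_k(\xi)|\le C\,2^kt^\sigma(1+|\xi|/t)^{-k},\qquad\xi\in\Gamma'.
\end{equation}

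Let $0\le s\le k$, $r=s+\sigma+n+1$ and $|w|_r\le1$. The Fourier transform of $w$ in $x$ satisfies $|\widehat w(\eta,\zeta)|\le C^k(1+|\eta|/t)^{-r}$, and
\[
T_wPu(\xi)=(2\pi)^{-n}\int\widehat w(\eta,\xi')\,\widehat f_k(\xi-\eta)\,d\eta,\qquad \xi\in\Gamma.
\]
The integrand is bounded by
\[
C^kt^\sigma(1+|\xi|/t)^{-s}(1+|\eta|/t)^{-n-1}.
\]
For $|\eta|<\varepsilon|\xi|$ this follows from \eqref{eq:fk} and $|\xi-\eta|\ge|\xi|/2$. For $|\eta|\ge\varepsilon|\xi|$ it follows from $|\widehat f_k(\xi-\eta)|\le Ct^\sigma(1+|\eta|/t)^\sigma$ and $1+|\eta|/t\ge\varepsilon(1+|\xi|/t)$. Integrating, we get $\Phi_0(Pu;s+\sigma+n+1,s)\le C^kt^{s+\sigma+n}$. For negative $s$ we use the case $s=0$ and $(t+|\xi|)^s\le t^s$. Altogether
\[
\Phi_0(Pu;s+c,s)\le C^kt^{s+\sigma+n},\qquad-\sigma\le s\le k .
\]

Put $X_s=t^{-s}\Phi_d(u;s+c,s)$. By \eqref{eq:R2},
\[
X_s\le C\bigl(C^kt^{\sigma+n}+X_{s-1}\bigr),\qquad -\sigma<s\le k.
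\]
By the choice of $\sigma$ we have $|T_wD^\alpha u(\xi)|\le C(t+|\xi|)^\sigma|w|_\sigma$ for $|\alpha|\le d$, so that $X_{-\sigma}\le Ct^\sigma$. Hence $X_k\le C^kt^{\sigma+n}$, and \eqref{eq:cutoff} gives
\[
\sup_\Gamma|\xi|^k|\widehat{\chi_{k+c}u}(\xi)|\le C^kt^{k+c}
=C^k\max\bigl\{(\kappa\vartheta_{k+c})^{k+c},\,F_k^{(k+c)/k}\bigr\}.
\]
If $F_k\le C_1h^kM_k$ with $C_1\ge1$, then $F_k^{(k+c)/k}\le C_1^{1+c}h^{k+c}M_{k+c}$. By Lemma \ref{lem:theta} and shift invariance, the right side therefore lies in $\Lambda^{[\fM]}$. Thus $(x_0,\xi_0)\notin\WF_{[\fM]}u$.
\end{proof}

In particular, if $\fM$ is $[$admissible$]$ and $\sP$ is an elliptic system of class $[\fM]$, then $\WF_{[\fM]}u\subseteq\bigcup_j\WF_{[\fM]}P_ju$ for all $u\in\D'(\Omega)$.

\subsection{Final Remarks}
The conjecture in \cite[Section 5.3]{Fu} concerns ultradifferentiable classes which contain the analytic functions and are stable under derivation and composition. Such a class is inverse closed, because $z\mapsto1/z$ is analytic. So Theorem \ref{thm:B} proves the conjecture for every class given by a weight matrix, in the stronger form with pure powers.

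There is also a converse. Rainer and Schindl \cite[Theorems 5 and 6]{RS16} proved the following: if $\sqrt[k]{m_k}\to\infty$ for all $\bM\in\fM$ and $\fM^+[\preceq]\fM$, then stability under composition, inverse closedness and $\fM^\circ[\preceq]\fM$ are equivalent. The equivalence of (1) and (4) in Theorem \ref{thm:B} is thus essentially theirs. Combining their result with Theorem \ref{thm:B}, we see that if $\sqrt[k]{m_k}\to\infty$ for all $\bM\in\fM$, then the Kotake-Narasimhan theorem holds in $\E^{[\fM]}$ \emph{if and only if} this class is stable under derivation and composition.

All our results concern interior regularity. We have not considered the versions up to the boundary discussed in \cite{BC} and \cite[Section 5.2]{Fu}.

\end{document}
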